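\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Directions of arbitrary multiplicity and thick subtrees\\ for First-Passage Percolation on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu and Mj showed that, in first-passage percolation on a hyperbolic group whose boundary has topological dimension $n$, some boundary points are reached by $n+1$ different branches of the geodesic tree. Their results leave open whether this topological bound is sharp. We prove that it is not, and that the group imposes no bound at all. For every non-elementary hyperbolic group, every non-atomic weight distribution and every $k$, there is a Cayley graph on which, almost surely, the directions reached by $k$ branches form a set of positive Hausdorff dimension. In particular, the `no three geodesics' property fails for surface groups, and even for free groups. We also prove that the geodesic tree nevertheless has no thin part. On every hyperbolic graph of bounded degree, under an exponential moment condition, each infinite subtree contains all the vertices of some neighbourhood of a boundary point.
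\end{abstract}

\section{Introduction}

First-passage percolation (FPP) gives independent random lengths to the edges of a graph. When their law has no atom, the shortest paths issued from a fixed vertex form a spanning tree, the \textit{geodesic tree}. A basic problem is to compare the infinite branches of this tree with the directions at infinity of the graph. Call \textit{multiplicity} of a direction the number of branches which reach it. In the Euclidean models of Howard and Newman \cite{HN}, a deterministic direction has multiplicity one, while some random directions, said to be \textit{exceptional}, have a larger multiplicity.

In planar models one expects the multiplicity never to exceed two. This `no three geodesics' property was proved by Coupier \cite{Coupier} for exponential last-passage percolation, and recently by Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} for general continuous weights. Coupier, Flammant and Tran \cite{CFT} obtained it for the Radial Spanning Tree of the hyperbolic plane. They showed that every infinite subtree of that tree reaches a set of directions of positive measure, so that no branch can be squeezed between two others.

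Gromov-hyperbolic groups provide a setting in which the question can be asked without planarity and in any dimension. The study of their infinite FPP geodesics was started by Benjamini and Tessera \cite{BT} and developed by Basu and Mj \cite{BM1,BM2}; see the survey \cite{BM3}. On any Cayley graph of a hyperbolic group $G$, under mild conditions on the weights, Basu and Mj established the following almost sure (a.s.) properties.

\medskip
\noindent
(A) A given point of the boundary $\partial G$ has multiplicity one, and the multiplicities of all points are bounded by a constant, which may depend on the Cayley graph.

\medskip
\noindent
(B) Some point has multiplicity at least $\dim\partial G+1$, where $\dim$ is the topological dimension. Exceptional directions exist if $G$ is not virtually free, and there are uncountably many of them if $\dim \partial G>1$.

\medskip
\noindent
The hypotheses in (B) are all topological. The lower bound is attained for a free group with a free basis, and it gives the expected planar value when the boundary is a circle. This leaves the following problem.

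\begin{question}
\label{Q}
Is the maximal multiplicity equal to $\dim\partial G+1$? Is it at least bounded in terms of the group $G$?
\end{question}

Our first result (Theorem \ref{Thm:mult}) answers both parts in the negative, for every non-elementary hyperbolic group and every non-atomic law. We add to a generating set a few long elements, which create $k$ parallel fast lanes along a free subgroup. Changing lane is expensive. In a fixed direction, the arrival times in the lanes drift apart like random walks, and one lane ends up feeding the others. But the subgroup branches, and by choosing the direction step by step one can keep the $k$ arrival times close to each other forever. The generating set depends on $k$, as it must by (A). We do not compute the maximal multiplicity of a given Cayley graph, nor do we decide whether the value $\dim\partial G+1$ is always attained by some generating set.

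Our second result (Theorem \ref{Thm:thick}) shows that the absence of thin subtrees, in contrast, does not need planarity. On any hyperbolic graph of bounded degree, every infinite subtree of the geodesic tree contains a full neighbourhood of a point at infinity. Consequently, in the competition model of H\"aggstr\"om and Pemantle \cite{HP} with equal rates on a hyperbolic group, a type which survives occupies a positive fraction of the group.

Section \ref{Sect:geom} gathers the geometric facts that we use. The results are stated in Section \ref{Sect:results}. Theorem \ref{Thm:mult} is proved in Section \ref{Sect:mult}, apart from the construction of the lanes, which is the object of Section \ref{Sect:lanes}. Section \ref{Sect:thick} contains the proof of Theorem \ref{Thm:thick} and can be read independently of the two preceding sections.

\section{Hyperbolic graphs and notations}
\label{Sect:geom}

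\noindent
\textbf{Generalities on hyperbolic graphs.} We refer to \cite{BH} for background. Let $\Gamma$ be an infinite connected graph, possibly with multiple edges, whose degrees are at most $\Delta\geq 2$. It is rooted at a vertex $o$, which is the identity when $\Gamma$ is a Cayley graph. We write $d$ for the graph distance, $B(x,r)$ for the closed ball, and
\[
(x|y)_g:=\tfrac12\big(d(g,x)+d(g,y)-d(x,y)\big)
\]
for the Gromov product. The graph is \textit{hyperbolic} if, for some $\delta>0$ and all vertices,
\[
(x|z)_g\geq \min\{(x|y)_g,(y|z)_g\}-\delta ~.
\]
Set $\theta:=(\log 2)/(2\delta)$. For any vertices $g,u_0,\dots,u_n$ with $n\geq1$, one then has the classical chain inequality, whose proof is recalled in the Appendix:
\begin{equation}
\label{chain}
e^{-\theta(u_0|u_n)_g}\leq 2\sum_{i=1}^n e^{-\theta(u_{i-1}|u_i)_g} ~.
\end{equation}

Let $(\lambda_n)_{n\geq0}$ be a $d$-geodesic ray from $o$ to a point $\xi$ of the Gromov boundary $\partial\Gamma$, and let $g=\lambda_j$. Every vertex $x$ close enough to $\xi$ in $\Gamma\cup\partial\Gamma$ satisfies $(x|\lambda_n)_o\geq j$ for some $n\geq j$, hence $(x|g)_o\geq j-\delta$. Since $(o|x)_g=j-(x|g)_o$, the \textit{shadow}
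\begin{equation}
\label{shadow}
U(g):=\{x : \, (o|x)_g\leq\delta\}
\end{equation}
contains all the vertices of a neighbourhood of $\xi$.\\

\noindent
\textbf{Notations.} The edges carry i.i.d. weights $\omega=(\omega_e)$ whose law $\nu$ is a non-atomic probability measure on $[0,\infty)$. The weight of a path is the sum of the weights of its edges, and $T(x,y)$ is the infimum of the weights of the paths from $x$ to $y$. Without further qualification, a \textit{geodesic} is a path which attains this infimum.

Suppose that edges are marked independently, each with probability at most $\eps$. A union bound gives, for any vertex $x$,
\begin{equation}
\label{count}
\P\big(\text{some self-avoiding path from $x$ with $n$ edges has at least $n/16$ marks}\big)\leq \big(2\Delta\eps^{1/16}\big)^n .
\end{equation}
Marking the edges of small weight, we obtain $c_0=c_0(\nu,\Delta)>0$ such that
\begin{equation}
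\label{lower}
\P\big(\text{some self-avoiding path from $x$ with $n$ edges has weight less than $c_0n$}\big)\leq 2^{-n} ~.
\end{equation}
It follows that a.s. any two vertices are joined by a geodesic. It is unique because $\nu$ has no atom.

\section{Main results}
\label{Sect:results}

\noindent
\textbf{The geodesic tree.}

\begin{definition}
The \emph{geodesic tree} is the union of the geodesics issued from $o$. A \emph{branch} is an infinite self-avoiding path of this tree starting at $o$. The \emph{multiplicity} of $\xi\in\partial\Gamma$ is the number of branches converging to $\xi$. For a vertex $z$, we denote by $\D(z)$ the set of vertices whose geodesic from $o$ visits $z$, and by $\Lambda(z)$ the set of accumulation points of $\D(z)$ in $\partial\Gamma$.
\end{definition}

Two different branches are eventually disjoint. So a direction of multiplicity $k$ is the endpoint of $k$ disjoint geodesic rays.\\

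\noindent
\textbf{Directions of large multiplicity.} Hausdorff dimension refers to any visual metric.

\begin{theorem}
\label{Thm:mult}
Let $G$ be a non-elementary hyperbolic group, let $\nu$ be non-atomic and let $k\geq2$. There exists a finite generating set of $G$ such that, on the corresponding Cayley graph, the directions of multiplicity at least $k$ a.s. form a set of positive Hausdorff dimension.
\end{theorem}

\begin{remark}
No moment condition is required. Applied to a free group, whose boundary has dimension $0$, the theorem also shows that neither of the two sufficient conditions in (B) is necessary.
\end{remark}

\noindent
\textbf{Infinite subtrees are thick.} The next statement needs no symmetry of the graph.

\begin{theorem}
\label{Thm:thick}
Let $\Gamma$ be a hyperbolic graph of bounded degree. Assume that $\nu$ is non-atomic and that $\E[e^{\kappa\omega_e}]<\infty$ for some $\kappa>0$. A.s., whenever $\D(z)$ is infinite, it contains all the vertices of a neighbourhood of some point of $\partial\Gamma$.
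\end{theorem}

\begin{corollary}
\label{Cor}
Let $\Gamma$ be a Cayley graph of a non-elementary hyperbolic group, and let $\nu$ be as in Theorem \ref{Thm:thick}. The following properties hold a.s.
\begin{itemize}
\item[$(i)$] For every $z$, the set $\Lambda(z)$ is the closure of its interior. If it is nonempty, it has positive Patterson--Sullivan measure.
\item[$(ii)$] If $\D(z)$ is infinite, then $\liminf_{n}\#(\D(z)\cap B(o,n))/\#B(o,n)>0$.
\item[$(iii)$] Fix finitely many sources and give each vertex to the source which is closest for $T$. Every infinite territory has positive lower density in the sense of $(ii)$.
\end{itemize}
\end{corollary}

The corollary is proved in Section \ref{Sect:cor}.

\section{Proof of Theorem \ref{Thm:mult}}
\label{Sect:mult}

\subsection{Global strategy}

Let $N$ be the maximal finite normal subgroup of $G$, and let $\bar G:=G/N$. This is again a non-elementary hyperbolic group, with the same boundary. On a first reading, one may assume $G$ torsion-free, so that $N$ is trivial. Fix a finite symmetric generating set $S_0$ of $\bar G$.

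Given $x_1,\dots,x_k$ and $a_1,\dots,a_m$ in $\bar G$, let $H:=\langle a_1,\dots,a_m\rangle$ and let $\bar\Gamma$ be the Cayley graph of $\bar G$ for
\[
\bar S:=S_0\cup\big\{(x_i^{-1}a_jx_i)^{\pm1} : \, i\leq k,\ j\leq m\big\} ~.
\]
A \textit{route} is a sequence $(h_n)_{n\geq0}$ in $H$ such that $h_n=h_{n-1}a_{j_n}$ for some indices $j_n$. For each $i$, the sequence $(h_nx_i)_{n\geq0}$ is then a path of $\bar\Gamma$, the $i$-th \textit{lane} of the route.

\begin{lemma}
\label{Lem:lanes}
For all integers $k,m,D\geq2$, the $x_i$ and the $a_j$ can be chosen as follows. The subgroup $H$ is freely generated by the $a_j$ and quasi-isometrically embedded, the map $(h,i)\mapsto hx_i$ is injective on $H\times\{1,\dots,k\}$, and for every route:
\begin{itemize}
\item[(a)] if $(n,i)\neq(n',i')$, a path from $h_nx_i$ to $h_{n'}x_{i'}$ using no edge of the lanes has at least $D\max\{1,|n-n'|\}$ edges;
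\item[(b)] for $n$ large enough, a path from the identity to $h_nx_i$ using no edge of the lanes has at least $Dn$ edges.
\end{itemize}
\end{lemma}

Let $\Gamma$ be the Cayley graph of $G$ whose generators are the nontrivial elements projecting into $\bar S\cup\{1\}$. Each $x\in\bar G$ gives a \textit{block} $Q(x)$ of $\#N$ vertices of $\Gamma$, and two blocks over adjacent vertices are joined by all the possible edges. The degree of $\Gamma$ is at most
\[
\Delta:=\#N\,(\#S_0+2km+1) ~,
\]
which does not depend on $D$. We let $c_0=c_0(\nu,\Delta)$ be given by \eqref{lower}.

Choose $0<\alpha<\alpha'<\beta$ such that $[0,\alpha]$ and $[\alpha',\beta]$ have positive $\nu$-measure. Let $I\subset\{1,\dots,k\}$ and $h\in H$. An index $j$ is an \textit{$I$-step at $h$} if the edges between $Q(hx_i)$ and $Q(ha_jx_i)$ all have their weights in $[0,\alpha]$ for $i\in I$, and in $[\alpha',\beta]$ for $i\notin I$. For given $h$ and $I$ these events are independent in $j$, and their probability is at least
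\[
q:=\min\{\nu([0,\alpha]),\nu([\alpha',\beta])\}^{k(\#N)^2} ~.
\]
We call $h$ \textit{sound} if every self-avoiding path which starts in one of the blocks $Q(hx_i)$ and has $n\geq D$ edges has weight at least $c_0n$.

The parameters are chosen in the following order. Set $K:=(k+3)\beta$. Take $m\geq512/q^2$ so large that a binomial variable with parameters $(m,q)$ is smaller than $qm/2$ with probability at most $2^{-k}q/32$. This fixes $\Delta$ and $c_0$. Then take $D$ such that
\begin{equation}
\label{choiceD}
k\,\#N\,2^{1-D}\leq q/32 \quad\mbox{ and }\quad c_0D\geq\beta+K ~,
\end{equation}
and apply Lemma \ref{Lem:lanes}. The next lemma says that a route can be steered at will while visiting only sound elements.

\begin{lemma}
\label{Lem:core}
A.s. there is a nonempty set $\mathcal C\subset H$ of sound elements such that, for every $h\in\mathcal C$ and every $I$, at least two $I$-steps $j$ at $h$ satisfy $ha_j\in\mathcal C$.
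\end{lemma}

A route is \textit{admissible} if it stays in $\mathcal C$ and if each $j_n$ is an $I$-step at $h_{n-1}$ for some $I$. For such a route, set
\[
Q_{n,i}:=Q(h_nx_i),\qquad V_i(n):=\min_{v\in Q_{n,i}}T(o,v),\qquad V_*(n):=\min_{i\leq k}V_i(n) ~.
\]
The edges between $Q_{n-1,i}$ and $Q_{n,i}$ are called \textit{links}. Their weights are at most $\beta$, so that
\begin{equation}
\label{block}
T(o,v)\leq V_i(n-1)+\beta\leq V_i(n)+2\beta \qquad (v\in Q_{n,i},\ n\geq1) ~.
\end{equation}
By Lemma \ref{Lem:lanes}(a), soundness and \eqref{choiceD}, a self-avoiding path without links which joins two different blocks $Q_{n,i}$ and $Q_{n',i'}$ has weight at least
\begin{equation}
\label{jump}
(\beta+K)\max\{1,|n-n'|\} ~.
\end{equation}A self-avoiding path between blocks of two different lanes contains such a subpath, so its weight is at least $K$.

\begin{lemma}
\label{Lem:entry}
Consider an admissible route. For $n$ large enough and $v\in Q_{n,i}$, either the geodesic from $o$ to $v$ traverses a link from $Q_{n-1,i}$ to $Q_{n,i}$, or $T(o,v)\geq V_*(n)+K$.
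\end{lemma}

Lemmas \ref{Lem:core} and \ref{Lem:entry} are proved in Sections \ref{Sect:core} and \ref{Sect:entry}, and Lemma \ref{Lem:lanes} in Section \ref{Sect:lanes}.

\begin{proof}[Proof of Theorem \ref{Thm:mult}]
Fix $h_0\in\mathcal C$. We build an admissible route by induction. Given $h_{n-1}$, arrange the numbers $V_i(n-1)$ in increasing order. If two consecutive ones differ by at least $\beta$, let $I$ be the set of indices lying above the first such gap. Otherwise let $I=\emptyset$. Then take for $j_n$ an $I$-step leading into $\mathcal C$.\\

\noindent
\textbf{Step 1: the arrival times become balanced.} Let $W(n):=\max_iV_i(n)-V_*(n)$, and take $n$ so large that Lemma \ref{Lem:entry} applies. If $v\in Q_{n,i}$ attains $V_*(n)$, its geodesic traverses a link from $Q_{n-1,i}$. Hence
\begin{equation}
\label{minimum}
V_*(n)\geq V_i(n-1)+\omega_e \quad\mbox{for some $i$ and some link $e$ from $Q_{n-1,i}$ to $Q_{n,i}$.}
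\end{equation}

Suppose that there is a gap. For $i\in I$ we have $V_i(n)\leq V_i(n-1)+\alpha$, and for $i\notin I$ we have $V_i(n)\leq V_i(n-1)+\beta\leq\max_lV_l(n-1)$. So the maximum increases by at most $\alpha$. In \eqref{minimum}, either $i\notin I$ and $\omega_e\geq\alpha'$, or $i\in I$ and $V_i(n-1)\geq V_*(n-1)+\beta$. So the minimum increases by at least $\alpha'$, and
\[
W(n)\leq W(n-1)-(\alpha'-\alpha) ~.
\]
If there is no gap, then $W(n-1)\leq(k-1)\beta$, and $W(n)\leq k\beta$ by \eqref{block} and \eqref{minimum}. The two cases together give $W(n)\leq k\beta$ for all large $n$.\\

\noindent
\textbf{Step 2: each lane carries a branch.} By Step 1 and \eqref{block}, for large $n$,
\begin{equation}
\label{balanced}
V_*(n)\leq T(o,v)\leq V_*(n)+(k+2)\beta<V_*(n)+K \qquad (v\in Q_{n,i},\ i\leq k) ~.
\end{equation}
Lemma \ref{Lem:entry} then shows that each vertex of $Q_{n,i}$ has an ancestor in $Q_{n-1,i}$. By K\"onig's lemma, some branch $\gamma^i$ visits successively the blocks $Q_{n,i}$ for all large $n$. The geodesic between its visits to two consecutive blocks has weight at most $\beta<c_0D$, hence fewer than $D$ edges. So $\gamma^i$ stays at bounded distance from the route, and converges to $\xi:=\lim h_n$.

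By \eqref{balanced}, for large $n$ a branch cannot visit both $Q_{n,i}$ and $Q_{n,l}$ with $l\neq i$, since going from one to the other costs at least $K$. The branches $\gamma^1,\dots,\gamma^k$ are therefore different.\\

\noindent
\textbf{Step 3: dimension.} At each step we can choose between two indices by tossing a fair coin. Since $H$ is quasi-isometrically embedded, two routes which first differ at step $n$ have endpoints with Gromov product at most $Cn$, where $C$ does not depend on the tosses. The law of $\xi$ thus gives mass at most $C'r^s$ to every visual ball of radius $r$, for some $s>0$. The mass distribution principle concludes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{Lem:core}}
\label{Sect:core}

Soundness depends on infinitely many weights, so we do not compare with a branching process. We use instead the spectral gap of Bernoulli shifts, as Lyons and Nazarov did for matchings \cite{LN}.

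Being free, $H$ lifts to a subgroup of $G$. It is torsion-free, so it acts freely on the edges of $\Gamma$ and on the nonempty finite sets of edges. Take an orthonormal basis of $L^2(\nu)$ containing the constant $1$, and the associated product basis of $L^2(\P)$. The group $H$ permutes its nonconstant elements freely. Its representation on centred functions is therefore a multiple of the regular representation. There, the sum of $m$ free generators has norm at most $2\sqrt m$ \cite{Haagerup}. Consequently, if $\mathcal R\subset H$ is an $H$-equivariant measurable function of $\omega$,
\begin{equation}
\label{variance}
\mathrm{Var}\Big(\frac1m\#\{j : \, a_j\in\mathcal R\}\Big)\leq\frac4m\,\P(1\in\mathcal R) ~.
\end{equation}

Let $\mathcal R_0$ be the set of elements of $H$ which are not sound, or which have fewer than $qm/2$ $I$-steps for some $I$. Define an increasing sequence of sets by
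\[
\mathcal R_{n+1}:=\mathcal R_0\cup\big\{h : \, \#\{j : \, ha_j\in\mathcal R_n\}\geq qm/4\big\} ~,
\]
and let $p_n:=\P(1\in\mathcal R_n)$. By \eqref{lower} and the choice of $m$ and $D$, we have $p_0\leq q/16$. If $p_n\leq q/8$, then \eqref{variance} and Chebyshev's inequality give
\[
p_{n+1}\leq\frac q{16}+\frac{4p_n/m}{(q/8)^2}\leq\frac q{16}+\frac{p_n}2\leq\frac q8 ~.
\]
Hence $\mathcal C:=H\setminus\bigcup_n\mathcal R_n$ contains the identity with positive probability. By ergodicity it is a.s. nonempty.

An element $h\in\mathcal C$ is sound, and fewer than $qm/4$ of the $ha_j$ lie outside $\mathcal C$. For each $I$, this leaves at least $qm/4\geq2$ $I$-steps leading into $\mathcal C$. \qed

\subsection{Proof of Lemma \ref{Lem:entry}}
\label{Sect:entry}

Assume that the first alternative fails. Let $u$ be the first vertex of the geodesic from $o$ to $v$ which lies in a block $Q_{n',l}$ with $n'\geq n$. There are three cases.

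If $u$ is reached through a link, then $n'=n$ and $l\neq i$. The rest of the geodesic goes from lane $l$ to lane $i$, so $T(o,v)\geq V_l(n)+K$.

If $u$ is not reached through a link, but some block of the route was visited earlier, let $Q_{p,l'}$ be the last one. Then $p<n$, and the subpath from this last visit to $u$ contains no link. By \eqref{jump} and \eqref{block},
\[
T(o,v)\geq V_{l'}(p)+(\beta+K)(n-p)\geq V_{l'}(n)+K ~.
\]

If no block was visited before $u$, then Lemma \ref{Lem:lanes}(b) and the soundness of $h_{n'}$ give $T(o,v)\geq(\beta+K)n$. Since $V_*(n)\leq V_*(0)+\beta n$, this is at least $V_*(n)+K$ for large $n$. \qed

\section{Proof of Lemma \ref{Lem:lanes}: construction of the lanes}
\label{Sect:lanes}

We use a small cancellation argument inside a malnormal free subgroup. Let $d_0$ and $|\cdot|$ denote the word metric and the word length of $\bar G$ for $S_0$.

\subsection{A free subgroup with bounded projections}

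The group $\bar G$ has no nontrivial finite normal subgroup. By a theorem of Dahmani, Guirardel and Osin \cite[Theorem 2.24]{DGO}, it contains a hyperbolically embedded free subgroup $F$ of rank two. In a hyperbolic group, such a subgroup is quasiconvex, and $F\cap yFy^{-1}$ is finite, hence trivial, for $y\notin F$ \cite{DGO,Osin}.

Identify $F$ with the vertex set of its Cayley tree for a free basis, with metric $d_F$. Let $P:\bar G\to F$ be a nearest-point projection for $d_0$. There is $C_0\geq1$ such that
\begin{equation}
\label{proj}
d_F(P(x),P(x'))\leq C_0\,d_0(x,x') \quad\mbox{ and }\quad \mathrm{diam}_F\,P(yF)\leq C_0 \ \mbox{ for } y\notin F ~.
\end{equation}
The first bound is the usual property of projections onto quasiconvex subgroups. For the second, suppose that $P(yF)$ has a large diameter. Thinness of quadrilaterals yields many different $f\in F$ such that $fu\in yF$ for some $u$ of bounded length. Two of them, $f$ and $f'$, share the same $u$. Then $f'f^{-1}$ is a nontrivial element of $F\cap yFy^{-1}$, so $y\in F$.

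\subsection{Choice of the generators}

Choose $x_1,\dots,x_k$ at mutual $d_0$-distances at least $D$, and set $D_1:=\max_i|x_i|$. Let $L$ be a large integer and $\ell:=\lceil3\log_2(mL)\rceil$. Choose for $a_1,\dots,a_m$ positive words of length $L$ in the basis of $F$, such that no word of length $\ell$ has two different occurrences among them. Independent uniform words fail to have this property with probability at most $(mL)^22^{-\ell}<1$.

Set $s:=2\ell+2C_0D_1$ and $D_2:=(2D_1+1)(D+1)$. We take $L$ so large that
\begin{equation}
\label{choiceL}
\ell\geq C_0,\qquad L\geq(2D+1)s,\qquad L>C_0D_2+2\ell D ~.
\end{equation}
In a reduced product of the $a_j^{\pm1}$, each factor loses fewer than $\ell$ letters at either end. So $H$ is free on the $a_j$ and quasi-isometrically embedded. Its nontrivial elements have $F$-length at least $L-2\ell>2C_0D_1$. By \eqref{proj}, none of them equals $x_ix_{i'}^{-1}$, which proves the injectivity of $(h,i)\mapsto hx_i$.

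Let $(h_n)$ be a route, possibly stopped after finitely many steps. Starting from $h_0$, the positive word $a_{j_1}a_{j_2}\cdots$ spells a geodesic $\sigma$ of the tree $F$. For $x\in\bar G$, let $\varphi(x)$ be the distance from $h_0$ to the point of $\sigma$ nearest to $P(x)$. This function is $C_0$-Lipschitz for $d_0$, and $\varphi(h_n)=nL$. We claim that, for $y\in\bar G$,
\begin{equation}
\label{overlap}
|\varphi(ya_j)-\varphi(y)|\leq2\ell \quad\mbox{ unless }\quad (y,j)=(h_{n-1},j_n) \mbox{ for some } n ~.
\end{equation}
For $y\notin F$ this follows from \eqref{proj}. For $y\in F$, the left-hand side is the length of the intersection of $\sigma$ with the segment $[y,ya_j]$. If it exceeds $2\ell$, this intersection contains $\ell$ consecutive edges of a single segment $[h_{n-1},h_n]$. The two words are positive, so they read these edges in the same direction. By uniqueness of occurrences, $j=j_n$ and $y=h_{n-1}$.

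\subsection{Conclusion}

\noindent
\textbf{Step 1: different levels.} An edge of $\bar\Gamma$ either comes from $S_0$ or has the form $\{yx_i,ya_jx_i\}$. By \eqref{overlap}, an edge which is not in a lane changes $\varphi$ by at most $s$. Moreover $|\varphi(h_nx_i)-nL|\leq s/2$. For $n\neq n'$, a path as in (a) thus has at least $(|n-n'|L-s)/s\geq D|n-n'|$ edges. A path as in (b) has at least $(nL-s-\varphi(1))/s$ edges, which is more than $Dn$ for large $n$.\\

\noindent
\textbf{Step 2: erasing the letters $a_j$.} Suppose that
\begin{equation}
\label{relation}
g_0b_1g_1\cdots b_pg_p=1 \quad\mbox{with}\quad b_t\in\{a_1^{\pm1},\dots,a_m^{\pm1}\},\quad p\leq D,\quad \sum_t|g_t|\leq D_2 ~.
\end{equation}
We prove by induction on $p$ that $g_0g_1\cdots g_p=1$. There is nothing to prove for $p=0$.

View \eqref{relation} as a closed walk in $\bar G$. Translate it so that the step $b_1$ joins $1$ and $a_j$, in one order or the other. Let $\varphi$ be the function associated with the one-step route from $1$ to $a_j$. The steps $b_t$ which join $1$ and $a_j$ change $\varphi$ by $\pm L$. By \eqref{overlap} and \eqref{choiceL}, all the other steps together change it by less than $L$. Hence some step $b_t$ goes back along the step $b_1$, which means that
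\[
g_1b_2\cdots g_{t-1}=1 \quad\mbox{ and }\quad (g_0g_t)b_{t+1}\cdots g_p=1 ~.
\]
The induction hypothesis gives $g_1\cdots g_{t-1}=1$ and $g_0g_t\cdots g_p=1$, and the claim follows.\\

\noindent
\textbf{Step 3: equal levels.} Suppose that $h_nx_i$ and $h_nx_{i'}$, with $i\neq i'$, are joined by a path with fewer than $D$ edges. Then $x_is_1\cdots s_rx_{i'}^{-1}=1$ with $r<D$ and $s_1,\dots,s_r\in\bar S$. This is a relation of the form \eqref{relation}. Erasing the letters $a_j^{\pm1}$ turns each added generator into the identity. By Step 2, $x_i^{-1}x_{i'}$ is then a product of fewer than $D$ elements of $S_0$, contrary to the choice of the $x_i$. This completes the proof of (a). \qed

\section{Proof of Theorem \ref{Thm:thick}}
\label{Sect:thick}

\subsection{Global strategy}

As in \cite{CFT}, we exclude an infinite thin subtree by bounding its conditional probability away from one and applying martingale convergence. Here the bound comes from counting local modifications along a geodesic, in the manner of van den Berg and Kesten \cite{vdBK}. The constants of this section are unrelated to those of Sections \ref{Sect:mult} and \ref{Sect:lanes}.

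Let $M:=24\log(4\Delta^2)$, and let $\eps>0$ satisfy $2\Delta^3\eps^{1/16}\leq e^{-M}/2$. Since $\nu$ has no atom, there are $0<b<b'<b''<\beta$ such that
\[
q:=\nu([b,b'])>0 \quad\mbox{ and }\quad \nu([b'',\beta])\geq1-\eps ~.
\]
An edge is \textit{adjustable} if its weight is in $[b'',\beta]$. To \textit{lower} it is to replace this weight by a value in $[b,b']$. Finally, choose $A\geq b$ such that
\[
\Delta\, e^{-\kappa A}\,\E\big[e^{\kappa\max\{\omega_e,\beta\}}\big]\leq e^{-M}/2 ~.
\]

\begin{definition}
A vertex $g$ is \emph{regular} if, for every $n\geq1$:
\begin{itemize}
\item every self-avoiding path with $n$ edges starting in $B(g,n)$ has at most $n/2$ edges of weight less than $b$;
\item every self-avoiding path with $n$ edges starting at $g$ satisfies $\sum_e\max\{\omega_e,\beta\}\leq An$.
\end{itemize}
A \emph{gate} is a regular vertex lying on a $d$-geodesic ray from $o$.
\end{definition}

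Lowering adjustable edges changes neither the set of regular vertices nor the set of gates.

\begin{lemma}
\label{Lem:gates}
A.s., every $d$-geodesic ray from $o$ contains infinitely many gates.
\end{lemma}

The following estimate is a version of the Morse lemma for FPP; see \cite{BT,BM1} for related ones.

\begin{lemma}
\label{Lem:morse}
There is a deterministic function $\chi(r)\to\infty$ such that, if $g$ is regular and the geodesic from $x$ to $y$ avoids $B(g,r)$, then $(x|y)_g\geq\chi(r)$.
\end{lemma}

Fix an integer $R$ with $\chi(R)>\delta$. If $g$ is a gate, every geodesic from $o$ to the shadow \eqref{shadow} meets $B(g,R)$. So $B(g,R)\subset\D(z)$ implies $U(g)\subset\D(z)$. Given a vertex $z$, consider the event
\[
E:=\big\{\D(z)\mbox{ is infinite and contains no ball $B(g,R)$ centred at a gate}\big\} ~.
\]

\begin{lemma}
\label{Lem:uniform}
There is $c>0$ such that $\P(Z\setminus E)\geq c\,\P(Z\cap E)$ for every event $Z$ depending on finitely many weights.
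\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:thick}]
By Lemma \ref{Lem:uniform}, the conditional probability of $E$ given the weights in $B(o,n)$ is a.s. at most $1/(1+c)$. It converges a.s. to the indicator of $E$, so $\P(E)=0$. As there are countably many vertices, a.s. every infinite $\D(z)$ contains the shadow of a gate, and hence all the vertices of a neighbourhood of a boundary point.
\end{proof}

\subsection{Proofs of Lemmas \ref{Lem:gates} and \ref{Lem:morse}}

\begin{proof}[Proof of Lemma \ref{Lem:gates}]
Let $\mathrm{Bad}(g,n)$ be the event that one of the two conditions of regularity fails for $g$ and $n$. It depends only on the edges inside $B(g,2n)$. By \eqref{count}, the bound $\#B(g,n)\leq\Delta^{n+1}$ and Markov's inequality, its probability is at most $e^{-Mn}$.

Suppose that $(\lambda_0,\dots,\lambda_{2t})$ is a $d$-geodesic from $o$ such that none of $\lambda_t,\dots,\lambda_{2t}$ is regular. Pick $n_j$ such that $\mathrm{Bad}(\lambda_j,n_j)$ occurs. The intervals $[j-2n_j,j+2n_j]$ cover $[t,2t]$. By Vitali's lemma, they contain a disjoint subfamily with $\sum n_j\geq t/12$. The corresponding balls $B(\lambda_j,2n_j)$ are disjoint, so for a fixed subfamily the bad events are independent. Summing over the geodesics and the subfamilies, the probability of this situation is at most
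\[
\Delta^{2t}\,e^{-Mt/24}\Big(1+\sum_{n\geq1}e^{-Mn/2}\Big)^{t+1}\leq 4^{-t}\,2^{t+1} ~.
\]
The Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:morse}]
Consider the part of the geodesic between its first and last visits to $B(g,n)$, and let $p$ be its number of edges. By the second condition of regularity, its weight is at most $2An$. If $p\geq n$, the first condition shows that its weight is at least $bp/2$. In all cases $p\leq4An/b$.

Adjacent vertices $u,v$ satisfy $(u|v)_g\geq d(g,u)-1$. Applying \eqref{chain} along the geodesic, we get
\[
e^{-\theta(x|y)_g}\leq2\sum_{n>r}\Big(\frac{4An}b+1\Big)e^{-\theta(n-1)} ~,
\]
a bound which also holds when $x=y$. The right-hand side tends to $0$ as $r\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{Lem:uniform}}

We restrict all events to the set of full probability on which geodesics exist and are unique, Lemma \ref{Lem:gates} holds, and, for $n$ large enough, every self-avoiding path from $o$ with $n$ edges has fewer than $n/16$ non-adjustable edges. The last property follows from \eqref{count}. Fix an integer $r$ such that
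\begin{equation}
\label{gain}
r(b''-b')>4AR ~.
\end{equation}

\noindent
\textbf{Step 1: there are many possible modifications.} For $\omega\in E$, let $\gamma$ be the first branch through $z$ in a fixed lexicographic order. Given an integer $t$, split the edges of $\gamma$ with indices in $(2rt,4rt]$ into $t$ windows of $2r$ consecutive edges. In each window containing at least $r$ adjustable edges, take the set of the first $r$ of them. Let $\mathcal J(\omega)$ be the family of the sets so obtained.

Let $E_t\subset E$ be the event that $\#\mathcal J\geq t/2$, and that the windows lie beyond $z$ and avoid the edges on which $Z$ depends. For large $t$, the first $4rt$ edges of $\gamma$ include fewer than $rt/4$ non-adjustable ones. So each $\omega\in E$ belongs to $E_t$ for all large $t$.

For a deterministic set $J$ of $r$ edges, let $E_J:=Z\cap E_t\cap\{J\in\mathcal J\}$. Let $E'_J$ be the set of configurations $\omega'$ whose weights on $J$ are in $[b,b']$, and for which the section of $E_J$ at $(\omega'_e)_{e\notin J}$ has positive $\nu^{\otimes J}$-measure. Then $E'_J\subset Z$, and Fubini's theorem gives $\P(E'_J)\geq q^r\P(E_J)$. Hence
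\begin{equation}
\label{forward}
\sum_J\P(E'_J)\geq q^r\,\frac t2\,\P(Z\cap E_t) ~.
\end{equation}

Each $\omega'\in E'_J$ is obtained from some $\omega\in E_J$ by lowering the edges of $J$. We use primes for the quantities relative to $\omega'$. Since $J\subset\gamma$, the path $\gamma$ is still a branch for $\omega'$. By uniqueness, an $\omega'$-geodesic from $o$ which uses an edge of $J$ follows $\gamma$ up to that edge. In particular, it visits $z$ and it uses the first edge of $J$.\\

\noindent
\textbf{Step 2: each modification captures a gate.} Along a subsequence, $d$-geodesics from $o$ to the vertices of $\gamma$ converge to a $d$-geodesic ray. Each gate $g$ of this ray satisfies $(o|u)_g=0$ for some $u\in\gamma$. By Lemma \ref{Lem:morse}, $\gamma$ contains a vertex $y\in B(g,R)$. By Lemma \ref{Lem:gates}, we can take $g$ so far that $y$ lies beyond $J$.

For $x\in B(g,R)$, regularity gives $T(x,y)\leq2AR$. Using \eqref{gain},
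\[
T'(o,x)\leq T(o,y)-r(b''-b')+2AR<T(o,y)-2AR\leq T(o,x) ~.
\]
So the $\omega'$-geodesic from $o$ to $x$ uses an edge of $J$. Therefore $B(g,R)\subset\D'(z)$, and $\omega'\notin E$.\\

\noindent
\textbf{Step 3: few modifications lead to the same configuration.} Let $g^*$ be the first gate, in a fixed enumeration of the vertices, such that $B(g^*,R)\subset\D'(z)$. It is a function of $\omega'$ alone. It is also a gate for $\omega\in E$, so some $x\in B(g^*,R)$ is not in $\D(z)$.

The $\omega'$-geodesic from $o$ to $x$ must use an edge of $J$. Otherwise it would also be the $\omega$-geodesic, and it visits $z$. Thus the first edge of $J$ is among the first $4rt$ edges of an $\omega'$-geodesic from $o$ to a vertex of $B(g^*,R)$. This leaves at most $4rt\Delta^{R+1}$ possibilities for it. The other edges of $J$ are within distance $2r$ of that one. So $\omega'$ belongs to at most $Ct$ of the events $E'_J$, with $C=C(r,R,\Delta)$. Together with Step 2, this gives
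\[
\sum_J\P(E'_J)\leq Ct\,\P(Z\setminus E) ~.
\]
Comparing with \eqref{forward} and letting $t\to\infty$ proves the lemma with $c=q^r/(2C)$. \qed

\subsection{Proof of Corollary \ref{Cor}}
\label{Sect:cor}

We use the following results of Coornaert \cite{Coornaert}. If $v$ is the growth rate of the group, then $\#B(o,n)\leq Ce^{vn}$. The Patterson--Sullivan measure has full support, and gives mass at most $Ce^{-v\,d(o,x)}$ to the set of endpoints of the $d$-geodesic rays from $o$ through $x$.

$(i)$ Let $\xi\in\Lambda(z)$. Since the tree is locally finite, there is a branch $(\gamma_n)$ through $z$ such that $\xi\in\Lambda(\gamma_n)$ for all $n$. Fix a regular vertex $g$. For any $r$, the set $\D(\gamma_n)$ eventually avoids $B(g,r)$. Lemma \ref{Lem:morse}, applied to the geodesics from $\gamma_n$ to its descendants, shows that the diameter of $\Lambda(\gamma_n)$ tends to $0$. These sets have nonempty interior by Theorem \ref{Thm:thick}, and they are eventually contained in the closed set $\Lambda(z)$. This proves $(i)$.

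$(ii)$ By Theorem \ref{Thm:thick}, there is a nonempty open set $O\subset\partial\Gamma$ such that, for all large $n$, the $n$-th vertex of every $d$-geodesic ray from $o$ to $O$ is in $\D(z)$. As $O$ has positive measure, there are at least $c\,e^{vn}$ such vertices, for some $c>0$.

$(iii)$ Merge the sources into a single root. The resulting graph is hyperbolic, has bounded degree and has the same boundary. Apart from its source, each territory is a finite union of sets $\D(z)$ of this graph. Theorem \ref{Thm:thick} and the argument for $(ii)$ apply. \qed

\appendix

\section{The chain inequality}

The argument goes back to Frink \cite{Frink}. The function $\rho(u,v):=e^{-\theta(u|v)_g}$ satisfies
\[
\rho(u,w)\leq\sqrt2\,\max\{\rho(u,v),\rho(v,w)\} ~.
\]
We prove \eqref{chain} by induction on $n$. Let $\Sigma:=\sum_{i\leq n}\rho(u_{i-1},u_i)$, and let $p<n$ be the largest index such that the first $p$ terms add up to at most $\Sigma/2$. The terms of index larger than $p+1$ also add up to at most $\Sigma/2$. By the induction hypothesis, $\rho(u_0,u_p)\leq\Sigma$ if $p>0$, and $\rho(u_{p+1},u_n)\leq\Sigma$ if $p+1<n$. Moreover $\rho(u_p,u_{p+1})\leq\Sigma$. At most two applications of the displayed inequality give $\rho(u_0,u_n)\leq2\Sigma$.

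\end{document}
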